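\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Rn}{\mathfrak R_n}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\wTV}{\mathrm{wTV}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}
\allowdisplaybreaks

\title{\bf Sharp Minimax Deconvolution via\\ Smooth Nonparametric Maximum Likelihood}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

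\begin{abstract}
\noindent
In the normal means problem, a prior that is a Gaussian location mixture can be estimated by the smooth nonparametric maximum likelihood estimator (NPMLE). Kim and Sen proved a polynomial rate for this estimator under moment and Fourier conditions. Their upper and lower bounds differ by more than any power of $\log n$, and they do not identify the polynomial exponent for sub-Gaussian or bounded mixing distributions. We show that the smooth NPMLE, with a data-driven smoothing parameter, is minimax up to an absolute power of $\log n$ over every class of mixing distributions defined by a tail envelope. This includes the class of all distributions, so neither a moment nor a Fourier condition is needed. We then evaluate the minimax risk. We find the sharp constant in its second-order term for tails heavier than Gaussian, the exact polynomial exponent for Gaussian tails, and the sharp constant in a rate $n^{-1+o(1)}$ for lighter tails and compact support. The proofs rest on a uniform bound for the NPMLE that holds for every prior, and on a stability theorem showing that positivity can replace a tail constraint on the fitted mixing distribution.
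\end{abstract}

\noindent{\it Keywords:} Deconvolution, empirical Bayes, $g$-modeling, modulus of continuity, one-sided approximation.

\section{Introduction}
Let $X_1,\dots,X_n$ be observations from the hierarchical normal means model
\begin{equation}\label{eq:model}
X_i\mid\theta_i\overset{ind}\sim N(\theta_i,1),\qquad \theta_i\mid\xi_i\overset{ind}\sim N(\xi_i,c^2),\qquad \xi_i\overset{iid}\sim H,
\end{equation}
where $c>0$ and $H\in\Pc(\R)$ are unknown. Write $\phi_s$ for the $N(0,s^2)$ density and put
\[
\sigma^2=1+c^2,\qquad \alpha=c^2/\sigma^2,\qquad g_H=H\star\phi_c,\qquad f_H=H\star\phi_\sigma,\qquad L=\log n .
\]
Thus $g_H$ is the prior density of $\theta_i$ and $f_H$ is the marginal density of $X_i$. Empirical Bayes inference on $\theta_i$ through its posterior density requires an estimate of $g_H$. The smooth NPMLE \cite{MZ} supplies one by maximizing the marginal likelihood over $H$ and convolving the maximizer with a Gaussian kernel.

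Kim and Sen \cite{KS} analyzed this estimator with an estimated smoothing parameter. They assume either that
\begin{equation}\label{eq:moment}
\Big(\int|\xi|^p\dd H\Big)^{1/p}\le K_0p^{1/r}\qquad\text{for all }p\ge1,
\end{equation}
with $0<r\le2$, together with a polynomial lower bound on the modulus of the characteristic function of $H$, or that $H$ has compact support (and then $r=2$). Their main result \cite[Theorem 3.2]{KS} bounds the squared $L_2$ risk by a multiple of $n^{-\alpha}\exp(-k_1L^{r/2})$ for some $k_1>0$. For $r<2$ they prove a lower bound of the same form with a different constant \cite[Theorem 3.3]{KS}. For $r=2$ and for compact support they give no lower bound, and $k_1$ is part of the polynomial exponent. This leaves open what the minimax risk is, whether the smooth NPMLE attains it, and whether the assumptions are needed.

We answer these questions up to logarithmic factors. A single smooth NPMLE, given neither $c$ nor any information on $H$, is minimax up to an absolute power of $\log n$ over every class defined by a tail envelope (Theorem~\ref{thm:main}). For the envelope $e^{-b|u|^r}$, the minimax squared $L_2$ risk is
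\[
\Rn=\begin{cases}
n^{-\alpha}\exp\{-(\kappa+o(1))L^{r/2}\}, & 0<r<2,\\[2pt]
n^{-\alpha_*}L^{O(1)}, & r=2,\\[2pt]
n^{-1}\exp\big\{\big(\tfrac r{r-2}+o(1)\big)\log(1/\alpha)\,L/\log L\big\}, & 2<r\le\infty,
\end{cases}
\]
with explicit $\kappa>0$ and $\alpha_*\in(\alpha,1)$ (Theorem~\ref{thm:rates}). Here $r=\infty$ means compact support, and then $r/(r-2)=1$. So for bounded $H$, deconvolution is possible at the rate $n^{-1+o(1)}$ for every $c>0$. The first two rates, and the rate $n^{-1+o(1)}$, also hold for the estimator of \cite{KS} (Corollary~\ref{cor:KS}). We obtain matching results for posterior densities (Corollary~\ref{cor:post}).

There are two obstacles. First, the NPMLE is not constrained to the tail class, and a rate this precise is sensitive to the tails of the fitted distribution. We show that, up to logarithmic factors, constraining one of two nonnegative mixing distributions gives the same stability as constraining both (Theorem~\ref{thm:stab}). Second, Hellinger bounds for the NPMLE deteriorate under heavy tails \cite{Zhang}. We replace them by a near-parametric uniform bound on the square root of the fitted marginal density, valid for every prior (Theorem~\ref{thm:sup}).

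Several earlier results are related. Kernel estimators attain $n^{-\alpha}$ up to logarithms when $c$ is known \cite{Lacour}; see also \cite{BT} for supersmooth deconvolution. Sharp Hellinger rates for the marginal density under light tails were recently obtained in \cite{CW,HM}. Recovery of a Gaussian mixture from exact moments is studied in \cite{DD}, and recovery of local features of $H$ in \cite{NLBH}. None of these gives the minimax risk for $g_H$ under tail constraints. Our reduction to a modulus of continuity follows Donoho and Liu \cite{DL}. The use of duality and of the three-lines theorem to evaluate such moduli is familiar from \cite{PW}, and moment comparison for Gaussian mixtures from \cite{WY}. Our majorants play the role that Christoffel functions play in classical one-sided polynomial approximation.

We write $x\lesssim y$ if $x\le Cy$ for a constant $C$ depending only on $c$ and on the tail envelope. We write $x\preceq y$ if $x\le L^Cy$ for all large $n$, where $C$ is absolute unless stated otherwise.

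\section{Selection of the smoothing parameter}\label{sec:select}
For $s\ge0$ let
\[
\widehat H_s\in\mathop{\rm argmax}_{H'\in\Pc(\R)}\sum_{i=1}^n\log\big(H'\star\phi_{\sqrt{1+s^2}}\big)(X_i),\qquad
\widehat f_s=\widehat H_s\star\phi_{\sqrt{1+s^2}},
\]
and for $s>0$ let $\widehat g_s=\widehat H_s\star\phi_s$. The fit $\widehat f_0$ is the classical NPMLE. The model with parameter $s$ is correctly specified whenever $s\le c$. The following theorem, proved in Appendix~\ref{app:sup}, shows that each such fit is uniformly accurate.

\begin{theorem}[Uniform bound for the NPMLE]\label{thm:sup}
There are $C$ and $n_0$, depending only on $c$, such that for every $H\in\Pc(\R)$, $0\le s\le c$ and $n\ge n_0$,
\[
\mathbb P_H\Big\{\big\|\widehat f_s^{\,1/2}-f_H^{1/2}\big\|_\infty>CL^{11/2}n^{-1/2}\Big\}\le n^{-2}.
\]
\end{theorem}

This suggests using the most smoothing that leaves the classical fit essentially unchanged. Let $\hat s$ be the largest $s$ with $n^2s^2\in\{1,\dots,n^3\}$ such that
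\begin{equation}\label{eq:select}
\big\|\widehat f_s^{\,1/2}-\widehat f_0^{\,1/2}\big\|_\infty\le L^6n^{-1/2},
\end{equation}
and let $\hat s=1/n$ if there is none. Our estimator is $\widehat g_n:=\widehat g_{\hat s}$. Choosing the largest Gaussian scale compatible with the data goes back to Donoho \cite{Donoho} and is also used in \cite{KS,NLBH}. We never need $\hat s$ to be close to $c$. We need only that it is not appreciably smaller and that the fit is accurate. This is why no Fourier condition appears.

\section{Statistical properties of the smooth NPMLE}
\subsection{Tail classes}
An \emph{envelope} is an even function $w:\R\to[0,1]$, nonincreasing on $[0,\infty)$, with $w(0)=1$ and $w(u_0)\ge u_0$ for some $u_0\in(0,1)$. The last condition says only that $w$ does not vanish off the origin. We call $\Hc\subseteq\Pc(\R)$ a \emph{tail class} with envelope $w$ if
\begin{equation}\label{eq:class}
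\Big\{H:\int_{u\ne0}\frac{\dd H(u)}{w(u)}\le1\Big\}\ \subseteq\ \Hc\ \subseteq\ \big\{H:H(|\xi|\ge u)\le w(u)\text{ for all }u\ge0\big\}.
\end{equation}
Examples are $\Pc(\R)$, with $w\equiv1$, and $\Pc([-R,R])$, with $w=\mathbf 1_{[-R,R]}$. The class \eqref{eq:moment} is a tail class with $w(u)=1\wedge\inf_{p\ge1}(K_0p^{1/r}/|u|)^p$. For large $|u|$ this equals
\begin{equation}\label{eq:b}
e^{-b|u|^r},\qquad b=(erK_0^r)^{-1}.
\end{equation}
The minimax risk, for estimators that may use both $c$ and $\Hc$, is
\[
\Rn=\inf_{\widetilde g}\sup_{H\in\Hc}\E_H\|\widetilde g-g_H\|_2^2 .
\]

\subsection{Deconvolution}
We describe $\Rn$ by a linear extremal problem. Put $P=L^9$ and
\[
W_0(x)=\sup_{|u|\le P}w(u)\phi_\sigma(x-u),\qquad W=W_0+1/n .
\]
For a finite complex measure $\nu$ let $f_\nu=\nu\star\phi_\sigma$, $g_\nu=\nu\star\phi_c$, and
\[
A(\nu)=\int\frac{\dd|\nu|}{w},\qquad B(\nu)=\Big(n\int\frac{|f_\nu|^2}{W}\Big)^{1/2}.
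\]
Call $\nu$ \emph{feasible} if it is supported on $[-P,P]$, $A(\nu)\le1$ and $B(\nu)\le1$. The first constraint reflects the envelope, and the second says that $\nu$ is hard to detect from $n$ observations. Define
\[
\Lambda_n=\sup\{\|g_\nu\|_2:\nu\text{ feasible}\}.
\]

\begin{theorem}[Adaptive minimaxity]\label{thm:main}
There is an absolute constant $C$ such that, for every $c>0$, every tail class $\Hc$ and all sufficiently large $n$,
\[
L^{-C}\Lambda_n^2\ \le\ \Rn\ \le\ \sup_{H\in\Hc}\E_H\|\widehat g_n-g_H\|_2^2\ \le\ L^C\Lambda_n^2 .
\]
The same holds with $\widehat g_c$ in place of $\widehat g_n$.
\end{theorem}

The proof is in Appendix~\ref{app:main}. The theorem applies to every representation of the prior as $H\star\phi_c$, so $c$ need not be the scale of its largest Gaussian component. The upper bound comes from the following deterministic result, proved in Appendix~\ref{app:stab}. Its point is that $H'$ is arbitrary.

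\begin{theorem}[One-sided stability]\label{thm:stab}
For every $p\ge0$ there is $C_p$ with the following property. For all $n\ge n_0(c,u_0,p)$, all $H\in\Hc$ and all $H'\in\Pc(\R)$,
\[
\big\|f_H^{1/2}-f_{H'}^{1/2}\big\|_\infty\le L^pn^{-1/2}\quad\Longrightarrow\quad\|g_H-g_{H'}\|_2\le L^{C_p}\Lambda_n .
\]
\end{theorem}

\subsection{Explicit rates}
For $0<\theta<1$ define
\[
\mathsf p_\theta(x)=\frac{\sin\pi\theta}{2(\cosh\pi x-\cos\pi\theta)},\qquad
I_r(\theta)=\int|x|^r\mathsf p_\theta(x)\dd x=\frac{2\Gamma(r+1)}{\pi^{r+1}}\sum_{j\ge1}\frac{\sin\pi j\theta}{j^{r+1}} .
\]
The function $\mathsf p_\theta$ is the Poisson kernel of the lower side of the unit strip, seen from height $\theta$. It has mass $1-\theta$.

\begin{theorem}[Minimax rates]\label{thm:rates}
The following statements hold for $\Lambda_n^2$, and hence for $\Rn$ and for the maximal risk of $\widehat g_n$. The $O(\cdot)$ terms may depend on $c$ and $w$.
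\begin{itemize}
\item[(i)] If $w(u)\gtrsim(1+|u|)^{-p}$ for some $p\ge0$, then $\Lambda_n^2=n^{-\alpha}L^{O(1)}$.
\item[(ii)] If $w(u)\asymp e^{-b|u|^r}$ with $0<r<2$, then
\[
\log\Lambda_n^2=-\alpha L-\kappa L^{r/2}+O(L^{r-1}+\log L),\qquad \kappa=b\sigma^r\{2I_r(\alpha)+I_r(1-\alpha)\}.
\]
\item[(iii)] If $w(u)\asymp e^{-bu^2}$, then $\Lambda_n^2=n^{-\alpha_*}L^{O(1)}$, where $\alpha_*=\log\lambda_*/\log\lambda\in(\alpha,1)$ and
\[
\omega=\Big(1+\frac1{b\sigma^2}\Big)^{-1/2},\qquad\lambda=\frac{1-\omega}{1+\omega},\qquad\lambda_*=\frac{1-\alpha\omega\lambda}{1+\alpha\omega/\lambda}.
\]
\item[(iv)] If $w(u)\asymp e^{-b|u|^r}$ with $2<r<\infty$, or if $w$ has compact support and $r=\infty$, then
\[
\log\Lambda_n^2=-L+\Big(\frac r{r-2}+o(1)\Big)\log(1/\alpha)\frac L{\log L}.
\]
\end{itemize}
\end{theorem}

We prove this in Appendix~\ref{app:rates}. As an example of (iii), $c=1$ and $b=1/6$ give $\alpha=1/2$ and $\alpha_*=\log(21/11)/\log3\approx0.589$. In general $\alpha_*\to\alpha$ as $b\to0$ and $\alpha_*\to1$ as $b\to\infty$.

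\begin{remark}[The Fourier condition does not change the risk]
The two distributions in our lower bound have mass $1-o(1)$ at the origin. They therefore satisfy the Fourier condition of \cite{KS}, and the rates above are also the minimax rates over the smaller classes considered there.
\end{remark}

The estimator $\widehat g_n^+$ of \cite{KS} uses a different rule for the smoothing parameter. The next result, proved in Appendix~\ref{app:cor}, gives the sharp form of their main theorem.

\begin{corollary}[The estimator of Kim and Sen]\label{cor:KS}
Let $c>0$ be the scale of the largest Gaussian component of the prior. Under \cite[Assumption 2.1(i)]{KS}, with $b$ as in \eqref{eq:b}, the risk $\E\|\widehat g_n^+-g_H\|_2^2$ is bounded by the rate in Theorem~\ref{thm:rates}(ii) if $r<2$, and by the rate in Theorem~\ref{thm:rates}(iii) if $r=2$. If $H$ has compact support, the risk is at most $n^{-1+o(1)}$.
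\end{corollary}

\subsection{Posterior density estimation}
Let $\pi_H(\theta\mid x)=\phi_1(x-\theta)g_H(\theta)/f_H(x)$, and let $\widehat\pi_n$ be its plug-in estimate based on $\widehat g_n$. Following \cite{KS}, we use the loss
\[
\wTV(\widetilde\pi,\pi_H)=\int\TV\{\widetilde\pi(\cdot\mid x),\pi_H(\cdot\mid x)\}f_H(x)\dd x .
\]

\begin{corollary}[Minimax posterior density estimation]\label{cor:post}
Suppose that $w(u)\lesssim e^{-|u|^{r_0}}$ for some $r_0>0$. Then both $\inf_{\widetilde\pi}\sup_{H\in\Hc}\E_H\wTV(\widetilde\pi,\pi_H)$ and $\sup_{H\in\Hc}\E_H\wTV(\widehat\pi_n,\pi_H)$ equal $\Lambda_nL^{O(1)}$. Moreover, a set-valued rule calibrated to marginal coverage $1-\beta$ under $\widehat g_n$ has expected absolute coverage error at most $\Lambda_nL^{O(1)}$ on an independent pair $(X,\theta)$.
\end{corollary}

This sharpens \cite[Theorems 3.4, 3.5 and 4.2]{KS}. For bounded $H$ the rate is $n^{-1/2+o(1)}$. The proof is in Appendix~\ref{app:cor}.

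\section{Discussion}
The smooth NPMLE adapts to the Gaussian scale and to the tails of the mixing distribution at a cost of at most a fixed power of $\log n$. We have not determined the exact power. Our powers are large, and the threshold in \eqref{eq:select} is meant for the asymptotic theory and is too conservative for practice. For $1<r<2$ and for $r>2$, the closed forms in Theorem~\ref{thm:rates} give only the leading terms, although $\Lambda_n$ still determines the risk up to logarithms. It would also be of interest to treat unequal noise variances and several dimensions. The latter needs a new idea, because our proof of Theorem~\ref{thm:stab} uses the topology of the plane.

\appendix
\section{Proofs of main results}
Throughout, $n$ is large, $\ell=L^7$, $Z\sim N(0,1)$, and $\|\nu\|$ is the total variation norm. For a finite complex measure $\nu$, the function $f_\nu$ is entire, and for $0\le t<\sigma$,
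\begin{equation}\label{eq:basic}
|f_\nu(x+iy)|\le e^{y^2/(2\sigma^2)}f_{|\nu|}(x),\qquad \E f_\nu(x+itZ)=\big(\nu\star\phi_{\sqrt{\sigma^2-t^2}}\big)(x).
\end{equation}
Call a positive function $S$ \emph{tame} if $\log S(x)+x^2/(2\sigma^2)$ is convex. Positive constants and mixtures $f_H$ are tame, as are sums and suprema of tame functions. If $a$ is a one-sided derivative of $\log S$ at $x$, then $\log S(x+h)\ge\log S(x)+ah-h^2/2$ for all $h$. Hence $S\ge S(x)/2$ on $[x-1,x]$ or on $[x,x+1]$. Also, if $n^{-k}\le S\le1$, then $\log S$ is $\sqrt{2kL}$-Lipschitz.

\subsection{Proof of Theorem~\ref{thm:sup}}\label{app:sup}
We first show that multiplying the mixing distributions by a wide Gaussian window almost commutes with convolution.

\begin{lemma}[Localization]\label{lem:loc}
Let $H,H'\in\Pc(\R)$, $D=f_H-f_{H'}$ and $S=f_H+f_{H'}+n^{-3}$. Suppose that $|D|\le\tau\sqrt S$ on $\R$, where $1/n\le\tau\le1$.
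\begin{itemize}
\item[(a)] If $|D(x_*)|\ge\tau\sqrt{S(x_*)}/2$, then $\int_{x_*-1}^{x_*+1}D^2/S\gtrsim L^{-3/2}\tau^2$.
\item[(b)] For $x_0\in\R$ let $\chi(u)=e^{-(u-x_0)^2/(2\ell^2)}$, $\bar\chi=\chi\star\phi_\sigma$, $D_\chi=f_{\chi(H-H')}$ and $J=[x_0-L\ell,x_0+L\ell]$. Then $|D_\chi|\le\bar\chi$, and $\sup_{J^c}\bar\chi+\int_{J^c}\bar\chi\le e^{-L^2/4}$. On $J$,
\[
D_\chi=\bar\chi\,(D+E),\qquad|E|\lesssim L^{5/2}\ell^{-1}\min\{\tau\sqrt S,S\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Since $S$ is tame, it varies by a bounded factor on intervals of length $2L^{-1/2}$. By \eqref{eq:basic}, on the disc $|z-x|\le L^{-1/2}$ we have $|D(z)|\lesssim S(x)\le n\tau\sqrt{S(x)}$. On its real diameter, $|D|\lesssim\tau\sqrt{S(x)}$. In either half disc, the arc has harmonic measure $O(1/L)$ at points within $L^{-3/2}$ of $x$, and $n^{O(1/L)}=O(1)$. The two-constants theorem and Cauchy's estimate therefore give
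\begin{equation}\label{eq:bern}
|D'(z)|\lesssim L^{3/2}\min\{\tau\sqrt{S(x)},S(x)\},\qquad|z-x|\le L^{-3/2}/2 .
\end{equation}
This implies (a). For (b), completing the square gives
\begin{equation}\label{eq:square}
\chi(u)\phi_\sigma(x-u)=\bar\chi(x)\phi_{\sqrt{\sigma^2-t^2}}(x'-u),\qquad t^2=\frac{\sigma^4}{\sigma^2+\ell^2},\quad x'=x-\frac{\sigma^2(x-x_0)}{\sigma^2+\ell^2}.
\end{equation}
So $|D_\chi|\le\bar\chi$ and $D_\chi(x)=\bar\chi(x)\E D(x'+itZ)$. If $x\in J$ and $|Z|\le L$, then $|x'+itZ-x|\lesssim L/\ell$ and \eqref{eq:bern} applies. By \eqref{eq:basic}, the event $|Z|>L$ contributes at most $e^{-L^2/4}$, which is negligible since $\min\{\tau\sqrt S,S\}\ge n^{-3}$. The bounds on $J^c$ are Gaussian tail bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sup}]
Replacing $H$ by $H\star N(0,c^2-s^2)$, we may assume $s=c$. The constants below are uniform for $\sigma\ge1$ bounded. Write $f=f_H$, $\widehat f=\widehat f_s$ and $\widehat H=\widehat H_s$. Use the notation of Lemma~\ref{lem:loc} with $H'=\widehat H$ and $\tau=\sup|D|/\sqrt S$. Since $\|\widehat f^{1/2}-f^{1/2}\|_\infty\le\sqrt2\tau+n^{-3/2}$, it suffices to bound $\tau$, and we may assume $\tau>4n^{-1/2}$.

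The optimality conditions for the NPMLE \cite{Lindsay} state that
\[
\Gamma(u):=\frac1n\sum_{i=1}^n\frac{\phi_\sigma(X_i-u)}{\widehat f(X_i)}\le1,\qquad\text{with equality $\widehat H$-almost everywhere.}
\]
In particular $\widehat f(X_i)\ge\phi_\sigma(0)/n$.

\step{(i) Reduction to polynomially many windows.}
Expand $\widehat f(x)=\int\phi_\sigma(x-u)\Gamma(u)\dd\widehat H(u)$ as a sum over $i$. Each term is at most $1/n$, and it is at most $n^{-2}$ if $|X_i-x|>L$. Thus $n\widehat f(x)\le1+\#\{i:|X_i-x|\le L\}$.

Let $\pi_j=\mathbb P(|X_1-j|\le2L)$ and $\mathcal J=\{j\in\mathbb Z:\pi_j\ge n^{-5}\}$. As $\sum_j\pi_j\le4L+1$, we have $|\mathcal J|\le n^6$. Outside an event of probability $(4L+1)n^{-3}$, no interval $[j-2L,j+2L]$ with $j\notin\mathcal J$ contains two observations. For such $j$ and $|x-j|\le1/2$ we then have $\widehat f(x)\le2/n$ and $f(x)\le2\pi_j$, so $|D(x)|/\sqrt{S(x)}\le\sqrt{S(x)}\le2n^{-1/2}$. Hence a point $x_*$ as in Lemma~\ref{lem:loc}(a) lies within $1/2$ of some $x_0\in\mathcal J$.

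\step{(ii) A uniform deviation bound.}
Consider the functions $R=f_{\chi(H-H')}/(f_{H'}+n^{-3})\ge-1$, indexed by $x_0\in\mathcal J$ and $H'\in\Pc(\R)$. By \cite[Lemma 2]{Zhang}, the Gaussian location mixtures of a given scale (bounded away from $0$ and $\infty$) have, on an interval of length $m\ge\sqrt L$, an $n^{-10}$-net in the uniform norm of cardinality at most $\exp(CmL^{3/2})$. Apply this on $J$ to $f_{H'}$ and, through \eqref{eq:square}, to $f_{\chi H'}$. Off $J$ we have $|R|\le n^{-4}$. So the family of functions $R$ contains a uniform $n^{-3}$-net of cardinality at most $\exp(C\ell L^{5/2})$.

For a fixed $R$, apply Markov's inequality to $\prod_i(1+R(X_i)/2)^{-1}$ and use $-\log y\ge1-y$. A union bound over the net shows that, with probability at least $1-n^{-3}$, every $R$ in the family satisfies
\begin{equation}\label{eq:dev}
\frac1n\sum_{i=1}^n\log\Big(1+\frac{R(X_i)}2\Big)\ge\int\frac{fR}{2+R}-\frac{C\ell L^{5/2}}n .
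\end{equation}

\step{(iii) A localized basic inequality.}
Take $x_0$ from (i) and $H'=\widehat H$, so that $R=D_\chi/q$ with $q=\widehat f+n^{-3}$. The optimality conditions give
\[
\frac1n\sum_{i=1}^n\frac{D_\chi(X_i)}{\widehat f(X_i)}=\int\chi\Gamma\dd(H-\widehat H)\le\int\chi\dd(H-\widehat H)=\int D_\chi .
\]
Also $R(X_i)\le D_\chi(X_i)/\widehat f(X_i)+Cn^{-2}$, because $D_\chi\ge-\widehat f$. With $\log(1+y)\le y$ and \eqref{eq:dev}, this yields
\[
\int\Big(\frac{fR}{2+R}-\frac{D_\chi}2\Big)=\int\frac{D_\chi(2D-D_\chi-2n^{-3})}{2(2q+D_\chi)}\lesssim\frac{\ell L^{5/2}}n .
\]
We have $\max\{q,|D_\chi|\}\le2q+D_\chi\le2S$. The region $J^c$, and the term $2n^{-3}$ on $J$, therefore contribute $O(n^{-2})$. On $J$,
\[
D_\chi(2D-D_\chi)\ge\bar\chi\,(D^2-2|DE|-E^2).
\]
Where $|D|\ge5|E|$, the right side is at least $\bar\chi D^2/2$. Elsewhere it is at least $-2\bar\chi E^2$, and $q\ge(S-D)/2\ge S/4$ because $|E|=o(S)$. In both cases
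\[
\frac{D_\chi(2D-D_\chi)}{2(2q+D_\chi)}\ge\frac{\bar\chi}S\Big(\frac{D^2}8-8E^2\Big).
\]
By Lemma~\ref{lem:loc}, $\int_J\bar\chi D^2/S\gtrsim L^{-3/2}\tau^2$, whereas $\int_J\bar\chi E^2/S\lesssim L^5\ell^{-1}\tau^2=L^{-2}\tau^2$. We conclude that $\tau^2\lesssim L^{3/2}\ell L^{5/2}/n=L^{11}/n$.
\end{proof}

\subsection{Properties of the extremal problem}
We often use the trivial bounds $B(\nu)\le n\|\nu\|$ and $\|g_\nu\|_2\lesssim\|\nu\|$. They allow us to discard a part of $\nu$ of total variation $O(n^{-2})$. Splitting Plancherel's integral at $|t|=T$ gives
\begin{equation}\label{eq:interp}
\|g_\nu\|_2^2\lesssim e^{T^2}\|f_\nu\|_2^2+e^{-c^2T^2}\|\nu\|^2,\qquad T\ge0 .
\end{equation}

\begin{lemma}[Elementary bounds]\label{lem:elem}\leavevmode
\begin{itemize}
\item[(a)] $W_0$ is even and nonincreasing on $[0,\infty)$, and $W_0\ge\phi_\sigma$. The function $W$ is tame and $1/n\le W\le1$. Also $\int W_0\preceq1$ and $\int_{\{W_0<1/n\}}W_0\preceq1/n$.
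\item[(b)] If $\nu$ is feasible, then $|f_\nu|\le f_{|\nu|}\le W_0$ and $\int|f_\nu|^2/W_0\preceq1/n$.
\item[(c)] If $H\in\Hc$, then $\int\min\{1/w,n\}\dd H\le1+L$ and $\int_{[-P,P]}\phi_\sigma(x-u)\dd H(u)\le(1+L)W(x)$.
\item[(d)] Let $\nu$ be supported on $[-P,P]$ with $\|\nu\|\le2$. Any two of the quantities $\|g_\nu\|_1$, $\|g_\nu\|_2$, $\|g_\nu\|_\infty$ and $\sup_{|t|\le L}e^{-c^2t^2/2}|\int e^{itu}\dd\nu|$, say $N$ and $N'$, satisfy $N\preceq N'+n^{-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $0\le x<x'$, then $u'=(u-x'+x)_+$ satisfies $|u'|\le|u|$ and $|x-u'|\le|x'-u|$. This gives the monotonicity. The integral bounds follow from $W_0(x)\le\phi_\sigma((|x|-P)_+)$.

(b) The first bound is immediate. For the second, use $W\le2W_0$ on $\{W_0\ge1/n\}$, and $|f_\nu|\le W_0$ with (a) elsewhere.

(c) By \eqref{eq:class}, $H(1/w>y)\le1/y$; integrate over $y\le n$. For $|u|\le P$ we have $\phi_\sigma(x-u)\le W(x)\min\{1/w(u),n\}$.

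(d) The last quantity is at most $\|g_\nu\|_1$. The $L_1$ norm is controlled by the $L_2$ norm or the uniform norm on $[-2P,2P]$, plus a Gaussian tail. These two norms are controlled by the last quantity, plus a Gaussian tail, by Plancherel's theorem and Fourier inversion.
\end{proof}

\begin{lemma}[Two lower bounds]\label{lem:low}\leavevmode
\begin{itemize}
\item[(a)] Let $2<r<\infty$ and $w(u)\gtrsim e^{-b|u|^r}$, or let $r=\infty$ and $w$ be arbitrary. Then
\[
\log(n\Lambda_n^2)\ge\Big(\frac r{r-2}-o(1)\Big)\log(1/\alpha)\frac L{\log L}.
\]
In particular, for every envelope, $\sqrt n\Lambda_n$ grows faster than any power of $L$.
\item[(b)] If $m:=w(P/6)\ge n^{-1/2}$, then $\Lambda_n^2\succeq n^{-\alpha}m^{2-\alpha}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix $\varepsilon\in(0,1)$ and let $k=\lfloor(1-\varepsilon)\frac r{r-2}L/\log L\rfloor$. Let $a=k^{1/r}$ if $r<\infty$ and $a=u_0$ otherwise. Put
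\[
\nu=\gamma2^{-k}(\delta_{a/k}-\delta_{-a/k})^{\star k},\qquad\gamma^2=\frac{(k\sigma/a)^{2k}}{n\,k!}.
\]
Then $\log\gamma^2=-L+(1-2/r)k\log k+O(k)$, so $A(\nu)\le\gamma/w(a)\le1$. Let $m_j=\int u^j\dd\nu$ and $F(z)=\int e^{zu}\dd\nu=\gamma\sinh^k(az/k)$. The Hermite expansion of $f_\nu/\phi_\sigma$ and the bound $|\sinh z|\le|z|e^{|z|^2/6}$ give
\[
\frac{B(\nu)^2}n\le\int\frac{f_\nu^2}{\phi_\sigma}=\sum_j\frac{m_j^2}{j!\sigma^{2j}}=\frac1\pi\int_\C|F(z/\sigma)|^2e^{-|z|^2}\le\frac1n\Big(1-\frac{a^2}{3k\sigma^2}\Big)^{-k-1}=\frac{e^{o(k)}}n .
\]
Restricting the next integral to $\sqrt k/c\le t\le\sqrt k/c+1$ gives
\[
\|g_\nu\|_2^2=\frac{\gamma^2}{2\pi}\int\sin^{2k}(at/k)e^{-c^2t^2}\dd t\ge\gamma^2\Big(\frac a{kc}\Big)^{2k}k!\,e^{-o(k)}=n^{-1}\alpha^{-k}e^{-o(k)} .
\]
Divide $\nu$ by $e^{o(k)}$ to make it feasible, and let $\varepsilon\downarrow0$.

(b) Let $e^{\sigma^2T^2}=nm$ and $\dd\nu=me^{iTu}\phi_L(u)\dd u$. Since $T^2\le L$, Plancherel's theorem gives $\|\nu\star\phi_s\|_2^2\asymp m^2L^{-1}e^{-s^2T^2}$ for $s\in\{c,\sigma\}$. We have $W\gtrsim m$ on $[-P/6,P/6]$, and both $\nu$ and $f_\nu$ have negligible tails outside this interval. After restriction to it, $A(\nu)\le1$, $B(\nu)\lesssim1$ and $\|g_\nu\|_2^2\gtrsim L^{-1}m^2(nm)^{-\alpha}$.
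\end{proof}

\subsection{Proof of Theorem~\ref{thm:stab}}\label{app:stab}
In this subsection we set $w=0$ outside $[-P,P]$ in the definition of $A$ and in Lemma~\ref{lem:major}. The exponents in $\preceq$ may depend on $p$. Let $Q=\frac12\log(n/W)$, so that $B(\nu)=\|e^Qf_\nu\|_2$. The function $Q(x)-x^2/(4\sigma^2)$ is concave. Define
\[
\Phi_0(x)=\sup_u\Big\{Q(u)-\frac{(x-u)^2}{2\sigma^2}\Big\},\qquad\Phi(x+iy)=\Phi_0(x)+\frac{y^2}{2\sigma^2}.
\]
Both $Q$ and $\Phi_0$ are even, nondecreasing in $|x|$, $\sqrt L$-Lipschitz, and take values in $[L/2,L]$.

By duality, $e^{itx}$ splits into a part $\rho$ whose integral is controlled by $B$ and a remainder controlled by $1/w$. The remainder cannot be integrated directly against an unconstrained distribution. The key lemma dominates it by a nonnegative function that obeys both constraints.

\begin{lemma}[Entire majorant]\label{lem:major}
Let $|t|\le L$, $\psi(z)=e^{itz}$ and $0<\delta\le1/4$. Let $\rho$ be entire, with
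\[
|\rho|\le\delta e^{\Phi}\ \text{ on }\C,\qquad w|\psi-\rho|\le\delta\ \text{ on }\R .
\]
Suppose that $\Theta=\rho/\psi$ is nonconstant and has no critical point on $\{\operatorname{Re}\Theta=1/2\}$. Then there is an entire function $M$, nonnegative on $\R$, such that
\begin{gather}
|\psi-\rho|\preceq\delta M\quad\text{and}\quad M\preceq\min\{1/w,n\}\qquad\text{on }[-P,P],\label{eq:M1}\\
|M(z)|\preceq\exp\Big\{\Phi(z)+\frac{3x^2-y^2}{2P^2}\Big\}\qquad\text{for }z=x+iy\in\C .\label{eq:M2}
\end{gather}
\end{lemma}

\begin{proof}
\emph{(i) Gluing.} Let $I=\{x\in\R:w(x)\ge4\delta\}$ and $\mathcal B=\{z:|\psi(z)|\ge4\delta e^{\Phi(z)}\}$. The set $I$ is an interval containing $0$, on which $|1-\Theta|\le1/4$. The set $\mathcal B$ is a sublevel set of $\Phi_0(x)+(y+\sigma^2t)^2/(2\sigma^2)$, so it is star-shaped or empty. On it $|\Theta|\le1/4$.

Suppose that $\mathcal B\ne\emptyset$. The set $\{\operatorname{Re}\Theta=1/2\}$ is a closed one-dimensional submanifold, with no compact component by the maximum principle. Each component thus divides the plane into two sides. A path in general position from $I$ to $\mathcal B$ crosses this set an odd number of times, so it crosses some component $\gamma$ an odd number of times. Since $I$ and $\mathcal B$ are connected, they lie on different sides $\Omega_1\supset I$ and $\Omega_2\supset\mathcal B$ of $\gamma$. Put
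\[
V=|\psi-\rho|\ \text{ on }\Omega_1\cup\gamma,\qquad V=|\rho|\ \text{ on }\Omega_2 .
\]
This function is continuous, since $|\Theta|=|1-\Theta|$ on $\gamma$. If $\mathcal B=\emptyset$, put $V=|\psi-\rho|$ everywhere. We have $|\psi|<4\delta e^\Phi$ off $\mathcal B$, and $w<4\delta$ on $\R\setminus I$. Hence
\begin{equation}\label{eq:V1}
V\le5\delta e^\Phi\ \text{ on }\C,\qquad wV\le5\delta\ \text{ on }\R .
\end{equation}
If $x\in\R\cap\Omega_2$, then $|\psi-\rho|(x)\le1+V(x)$, and the segment $[0,x]$ meets $\gamma$ at a point where $V\ge1/2$. So for all real $x$,
\begin{equation}\label{eq:V2}
|\psi-\rho|(x)\le3\max_{|x'|\le|x|}V(x').
\end{equation}

\step{(ii) Restoring subharmonicity.}
Along $\gamma$, $\operatorname{Im}\Theta$ is strictly monotone. Hence $q=\Theta/(1-\Theta)$ moves monotonically on the unit circle and never equals $-1$. The measure $\mathfrak m=|\mathrm d\arg q|/(2\pi)$ on $\gamma$ therefore has mass at most one. Near $\gamma$ we have $\log V=\log|\psi-\rho|+\mathbf 1_{\Omega_2}\log|q|$. By the Cauchy--Riemann equations, the jump of its normal derivative has modulus $|\mathrm d\arg q|$ per unit length. Off $\gamma$, $\log V$ is subharmonic. So the distributional Laplacian of $\log V$ is at least $-2\pi\mathfrak m$, and
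\[
U(z)=\log\frac{V(z)}\delta+\int\log\frac{|z-\zeta|}{1+|\zeta|}\dd\mathfrak m(\zeta)
\]
is subharmonic, with $e^U$ continuous. (Take $\mathfrak m=0$ if $\mathcal B=\emptyset$.) The integral is at most $\log(1+|z|)$, so \eqref{eq:V1} gives
\begin{equation}\label{eq:U1}
e^{U(z)}\le5(1+|z|)e^{\Phi(z)}\ \text{ on }\C,\qquad w(x)e^{U(x)}\le5(1+|x|)\ \text{ on }\R .
\end{equation}
Let $\eta=P^{-4}$. We claim that
\begin{equation}\label{eq:U2}
V(x)\preceq\delta\max_{|z-x|\le\eta}e^{U(z)},\qquad x\in[-P,P].
\end{equation}
This is trivial if $\mathcal B=\emptyset$. Otherwise $V/|\psi|$ has no local maximum. Off $\gamma$ this is the maximum principle, and on $\gamma$ the function equals $\{1/4+(\operatorname{Im}\Theta)^2\}^{1/2}$. So each circle $|z-x|=\varrho\le\eta$ contains a point $z_\varrho$ with $V(z_\varrho)\ge V(x)/e$. With $d=|\zeta-x|$ we have $|z_\varrho-\zeta|\ge|\varrho-d|$ and
\[
\frac1\eta\int_0^\eta\log\frac{|\varrho-d|}{1+|\zeta|}\dd\varrho\ge\log\frac{\max\{d,\eta\}}{4e(1+P+d)}\ge\log\frac\eta{4e(2+P)} .
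\]
Integrating against $\mathfrak m$ proves \eqref{eq:U2}.

\step{(iii) Monotone regularization.}
For $z=x+iy$ let $\mathcal K(z)=\{x'+iy':|x'|\le|x|+\eta,\ |y'-y|\le\eta\}$ and $\widetilde U(z)=\max_{\mathcal K(z)}U$. This function is finite and continuous. It is also subharmonic. Indeed, if the maximum is attained at $\zeta$, then for one choice of sign, $\zeta\pm\operatorname{Re}h+i\operatorname{Im}h\in\mathcal K(z+h)$ for all small $h\in\C$, and the sub-mean inequality passes from $U$ to $\widetilde U$. By \eqref{eq:V2} and \eqref{eq:U2},
\begin{equation}\label{eq:U3}
|\psi-\rho|\preceq\delta e^{\widetilde U}\quad\text{on }[-P,P].
\end{equation}
Let $U^*(z)=\max_{|\zeta-z|\le\eta}\widetilde U(\zeta)$. By \eqref{eq:U1} and the monotonicity and Lipschitz property of $\Phi_0$,
\begin{equation}\label{eq:U4}
e^{U^*(z)}\lesssim(1+|z|)e^{\Phi(z)+2\eta|y|}.
\end{equation}
We also need
\begin{equation}\label{eq:U5}
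w\,e^{U^*}\lesssim P\quad\text{on }[-P,P].
\end{equation}
Fix $x$ with $w(x)>0$ and let $u=\max\{|x|,u_0\}$, so that $w(u)\ge u_0w(x)$. By \eqref{eq:U1}, $U\le\log\{5(1+P)/w(u)\}$ on $[-u,u]$, and $U\le2L$ on the ellipse with foci $\pm u$ and minor semi-axis one. The Green function $\mathsf g$ of $\C\setminus[-u,u]$ with pole at infinity equals $\operatorname{arsinh}(1/u)\ge1/(2P)$ on that ellipse. The maximum principle gives $U\le\log\{5(1+P)/w(u)\}+4LP\,\mathsf g$ inside it. The points that enter $U^*(x)$ lie within $3\eta$ of $[-u,u]$, where $\mathsf g\lesssim\sqrt\eta=P^{-2}$. This proves \eqref{eq:U5}.

\step{(iv) The majorant.}
We use the Ohsawa--Takegoshi theorem \cite{OT} in one variable. It states that, for $\widetilde U$ subharmonic on $\C$ and finite at $z_0$, there is an entire $F$ with $F(z_0)=1$ and
\[
\int_\C|F|^2e^{-\widetilde U}(1+|z-z_0|^2)^{-2}\le Ce^{-\widetilde U(z_0)},
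\]
where $C$ is absolute. Let $\mathsf K$ be the reproducing kernel of the Hilbert space of entire functions with squared norm $\int_\C|F|^2e^{-\widetilde U}(1+|z|^2)^{-2}$. This theorem, and the sub-mean inequality for $|F|^2$ on discs of radius $\eta$, give
\[
(1+|z|)^{-4}e^{\widetilde U(z)}\lesssim\mathsf K(z,z)\lesssim\eta^{-2}(1+|z|)^4e^{U^*(z)} .
\]
Put $M(z)=e^{z^2/P^2}\mathsf K(z,\bar z)$. It is entire, and nonnegative on $\R$. Then \eqref{eq:M1} follows from \eqref{eq:U3}--\eqref{eq:U5} and $\Phi_0\le L$. Finally, $|\mathsf K(z,\bar z)|^2\le\mathsf K(z,z)\mathsf K(\bar z,\bar z)$ and $(1+|z|)^5e^{2\eta|y|}\preceq e^{|z|^2/(2P^2)}$, so \eqref{eq:U4} gives \eqref{eq:M2}.
\end{proof}

\begin{prop}[Stability on a bounded window]\label{prop:window}
Let $\mu,\mu'$ be nonnegative measures on $[-P,P]$ of mass at most one, with $\mu\le H$ for some $H\in\Hc$. If $\Delta=\mu-\mu'$ satisfies $B(\Delta)\preceq1$, then $\|g_\Delta\|_2\preceq\Lambda_n$.
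\end{prop}

\begin{proof}
Fix $|t|\le L$ and let $\psi(z)=e^{itz}$. By Lemmas~\ref{lem:elem}(d) and~\ref{lem:low}(a), there is an absolute $C$ such that $\delta=L^C\Lambda_ne^{c^2t^2/2}$ satisfies
\[
\Big|\int\psi\dd\nu\Big|\le\frac\delta2\{A(\nu)+B(\nu)\}\qquad\text{whenever }A(\nu)<\infty .
\]
By Lemma~\ref{lem:elem}(d), it suffices to show $|\int\psi\dd\Delta|\preceq\delta$. We may assume $\delta\le1/4$.

\step{(i) Duality.}
Apply the Hahn--Banach theorem on the graph $\{(\nu,e^Qf_\nu)\}$, with the norm $A(\nu)+\|\cdot\|_2$, and evaluate at point masses. We obtain a function $a$ with $\|ae^{-Q}\|_2\le\delta/2$ such that $\rho=a\star\phi_\sigma$ satisfies $w|\psi-\rho|\le\delta/2$ on $\R$. If $u_x$ attains the supremum defining $\Phi_0(x)$, strong concavity gives
\[
Q(u)-\frac{(x-u)^2}{2\sigma^2}\le\Phi_0(x)-\frac{(u-u_x)^2}{4\sigma^2}.
\]
Hence $\|e^Q\phi_\sigma(x-\cdot)\|_2\le e^{\Phi_0(x)}$, and $|\rho|\le\delta e^\Phi/2$ on $\C$ by Cauchy--Schwarz.

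The function $\rho/\psi$ is nonconstant, since it is close to one at the origin and tends to zero along $\R$. It has only countably many critical values. As $e^{\Phi_0}\le n$, we can multiply $a$ by a suitable number in $[1,1+1/n]$ so that all the hypotheses of Lemma~\ref{lem:major} hold. Let $M$ be the resulting majorant. Note that
\begin{equation}\label{eq:rho}
\Big|\int\rho\dd\Delta\Big|=\Big|\int af_\Delta\Big|\le\delta B(\Delta)\preceq\delta .
\end{equation}

\step{(ii) The integral of $M$ is controlled by $B$.}
Let $\widetilde M(u)=\E M(u+i\sigma Z)$, which converges by \eqref{eq:M2}. The mean value property gives $\widetilde M\star\phi_\sigma=M$ on $\R$, so $\int M\dd\Delta=\int\widetilde Mf_\Delta$. By \eqref{eq:M2} we may shift the line of integration. For any real $x$,
\[
\widetilde M(u)=\frac1{\sqrt{2\pi}\sigma}\int M(x+iy)e^{(x+iy-u)^2/(2\sigma^2)}\dd y .
\]
Take $x=u-\sigma^2Q'(u)$, where $Q'$ is a one-sided derivative. By concavity, the supremum defining $\Phi_0(x)$ is attained at $u$. Also $|x-u|\le P$. Therefore
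\[
|\widetilde M(u)|\preceq\exp\{Q(u)+3(|u|+P)^2/(2P^2)\}.
\]
It follows that $\int_{|u|\le2P}|\widetilde Mf_\Delta|\preceq B(\Delta)$. For $|u|>2P$ we have $|f_\Delta(u)|\le2\phi_\sigma(u/2)$, and the contribution is negligible. Thus $|\int M\dd\Delta|\preceq1$.

\step{(iii) Positivity.}
By \eqref{eq:M1} and Lemma~\ref{lem:elem}(c), $\int M\dd\mu\preceq1$. By (ii), $\int M\dd\mu'\preceq1$ as well. Since both measures are nonnegative,
\[
\Big|\int(\psi-\rho)\dd\Delta\Big|\preceq\delta\int M\dd(\mu+\mu')\preceq\delta .
\]
Together with \eqref{eq:rho}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Let $\tau=2L^pn^{-1/2}$. In the notation of Lemma~\ref{lem:loc}, $|D|\le\tau\sqrt S$ and $S\le3f_H+\tau^2$. For a Borel set $\mathcal E$ let $\chi_{\mathcal E}=\mathbf 1_{\mathcal E}\star\phi_\ell$, $\bar\chi_{\mathcal E}=\chi_{\mathcal E}\star\phi_\sigma$ and $\Delta_{\mathcal E}=\chi_{\mathcal E}(H-H')$. Integrating Lemma~\ref{lem:loc}(b) over $x_0\in\mathcal E$ gives
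\begin{equation}\label{eq:part}
|f_{\Delta_{\mathcal E}}|\le2\tau\bar\chi_{\mathcal E}\sqrt S+e^{-L^2/4}.
\end{equation}
Take $\mathcal N=[-P/2,P/2]$ and $\mathcal F=\R\setminus\mathcal N$, so that $H-H'=\Delta_{\mathcal N}+\Delta_{\mathcal F}$.

\step{(i) The near part.}
Let $\mu,\mu'$ be the restrictions of $\chi_{\mathcal N}H$ and $\chi_{\mathcal N}H'$ to $[-P,P]$. The discarded mass is at most $n^{-3}$. For $|x|\le3P/4$, Lemma~\ref{lem:elem}(c) gives $f_H(x)\preceq W(x)$. For $|x|>3P/4$ we have $\bar\chi_{\mathcal N}(x)\le n^{-3}$. So \eqref{eq:part} gives $|f_{\mu-\mu'}|^2\preceq W/n$. As $|f_{\mu-\mu'}(x)|\le2\phi_\sigma(x/2)$ for $|x|>2P$, we get $B(\mu-\mu')\preceq1$. By Proposition~\ref{prop:window}, $\|g_{\Delta_{\mathcal N}}\|_2\preceq\Lambda_n$.

\step{(ii) The far part.}
Let $m=w(P/6)+P\tau$. Then $\int_{|x|>P/5}f_H\lesssim m$. The same bound holds for $f_{H'}$, because both densities have mass one and $|D|\le\tau$. Hence also $H'(|\xi|>P/5)\lesssim m$. Since $\chi_{\mathcal F},\bar\chi_{\mathcal F}\le n^{-3}$ on $[-P/5,P/5]$,
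\[
\|\Delta_{\mathcal F}\|+\int\bar\chi_{\mathcal F}(f_H+f_{H'})\lesssim m .
\]
By \eqref{eq:part}, $|f_{\Delta_{\mathcal F}}|\le2\tau\{\bar\chi_{\mathcal F}(f_H+f_{H'})\}^{1/2}+n^{-3/2}$. If $0\le y\le y_1+y_2$ with $y_1,y_2\ge0$, then $y^2\le4y_1^2+2yy_2$. Thus $\|f_{\Delta_{\mathcal F}}\|_2^2\lesssim\tau^2m$. Now \eqref{eq:interp} with $e^{\sigma^2T^2}=m/\tau^2$ gives
\[
\|g_{\Delta_{\mathcal F}}\|_2^2\lesssim\tau^{2\alpha}m^{2-\alpha}\preceq n^{-\alpha}\max\{w(P/6),n^{-1/2}\}^{2-\alpha}\preceq\Lambda_n^2,
\]
where the last step uses both parts of Lemma~\ref{lem:low}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}
\begin{proof}
\emph{(i) Upper bound.} Let $s_0$ be the largest grid point with $s_0\le c$. With probability at least $1-2n^{-2}$, the bound of Theorem~\ref{thm:sup} holds for both $s=0$ and $s=s_0$. Then $s_0$ satisfies \eqref{eq:select}, so
\[
\hat s^2\ge c^2-n^{-2},\qquad\big\|\widehat f_{\hat s}^{\,1/2}-f_H^{1/2}\big\|_\infty\le2L^6n^{-1/2}.
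\]
Let $H'=\widehat H_{\hat s}\star N(0,\hat s^2+n^{-2}-c^2)$. Then $\|f_{H'}-\widehat f_{\hat s}\|_\infty+\|g_{H'}-\widehat g_n\|_2\lesssim n^{-2}$, and Theorem~\ref{thm:stab} with $p=7$ gives $\|\widehat g_n-g_H\|_2\preceq\Lambda_n$. On the exceptional event the squared loss is $O(n)$, since $\hat s\ge1/n$. This contributes $O(1/n)=o(\Lambda_n^2)$ to the risk. For $\widehat g_c$, take $H'=\widehat H_c$.

\step{(ii) Lower bound.}
Taking real or imaginary parts, choose a real feasible $\nu=\nu^+-\nu^-$ with $\|g_\nu\|_2\ge\Lambda_n/4$. Let $\dd H_0=(2P)^{-1}w\mathbf 1_{[-P,P]}\dd u$. For $0<\varepsilon\le1/2$, let $H_\pm$ be $\varepsilon(H_0+\nu^\pm)$ completed to a probability measure by an atom at the origin. By \eqref{eq:class}, $H_\pm\in\Hc$, and
\[
H_+-H_-=\varepsilon\nu',\qquad\nu'=\nu-\nu(\R)\delta_0 .
\]
Lemma~\ref{lem:elem}(a,b) and Cauchy--Schwarz give $|\nu(\R)|\le\int|f_\nu|\preceq n^{-1/2}$. Hence $|f_{\nu'}|\le2W_0$ and $\int f_{\nu'}^2/W_0\preceq1/n$. By Lemma~\ref{lem:low}(a), $\|g_{\nu'}\|_2\ge\Lambda_n/5$.

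Next, $f_{H_0}(x)\succeq W_0(x)$ whenever $W_0(x)\ge1/n$. To see this, choose $|u|\le P$ with $w(u)\phi_\sigma(x-u)\ge W_0(x)/2$, so that $|x-u|\lesssim\sqrt L$. On the interval of length $1/L$ starting at $u$ and directed toward the origin, $w\ge u_0w(u)$ and $\phi_\sigma(x-\cdot)\ge\phi_\sigma(x-u)/2$. It follows that
\[
\int\big(f_{H_+}^{1/2}-f_{H_-}^{1/2}\big)^2\le\varepsilon\int_{\{W_0\ge1/n\}}\frac{f_{\nu'}^2}{f_{H_0}}+2\varepsilon\int_{\{W_0<1/n\}}W_0\preceq\frac\varepsilon n .
\]
Choose $\varepsilon=L^{-C}$ so that the left side is at most $1/(4n)$. The two laws of the sample are then within total variation distance $1/2$. Le Cam's two-point bound gives $\Rn\ge\|g_{H_+}-g_{H_-}\|_2^2/16\succeq\Lambda_n^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rates}}\label{app:rates}
\begin{proof}[Proof of (i)]
A feasible $\nu$ has $\|\nu\|\le1$ and $\|f_\nu\|_2^2\le1/n$. So \eqref{eq:interp} with $e^{\sigma^2T^2}=n$ gives $\Lambda_n^2\lesssim n^{-\alpha}$. The lower bound is Lemma~\ref{lem:low}(b).
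\end{proof}

\begin{proof}[Proof of (ii)]
Let $Y=\sigma\sqrt L$ and $e_n=L^{r-1}+\log L$.

\step{Upper bound.}
The function $\overline W(x)=\sup_{u\in\R}e^{-b|u|^r}\phi_\sigma(x-u)$ is even and nonincreasing in $|x|$, and $W_0\lesssim\overline W$. Since $|x|^r-|u|^r\lesssim1+(1+|x|^{(r-1)_+})|x-u|$,
\[
\log\overline W(x)=-b|x|^r+O\big(1+|x|^{(2r-2)_+}\big).
\]
Let $\nu$ be feasible. Then $\int|f_\nu|^2/\overline W\preceq1/n$, and $|f_\nu(x+iY)|\lesssim\sqrt n\,\overline W(x)$ by \eqref{eq:basic}. As $f_\nu$ is bounded in the strip $0\le\operatorname{Im}z\le Y$,
\[
\log|f_\nu(x_0+i\theta Y)|\le\int\log|f_\nu(x_0+Yx)|\,\mathsf p_\theta(x)\dd x+\int\log|f_\nu(x_0+Yx+iY)|\,\mathsf p_{1-\theta}(x)\dd x .
\]
In the first integral, write $\log|f_\nu|=\frac12\log(|f_\nu|^2/\overline W)+\frac12\log\overline W$. Apply Jensen's inequality to the first summand, using $\|\mathsf p_\theta\|_\infty\lesssim(1-\theta)/\theta$. The kernels are even and unimodal, so the integrals of $\log\overline W$ are largest at $x_0=0$. With $\mathcal I(\theta)=I_r(\theta)+2I_r(1-\theta)$, we obtain
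\[
\log|f_\nu(x_0+i\theta Y)|\le-\frac L2+\theta L-\frac b2Y^r\mathcal I(\theta)+\frac12\log\frac1\theta+O(e_n),
\]
uniformly in $x_0$ and $\theta\in(0,1)$. The same bound holds in the lower half plane.

By \eqref{eq:basic}, $g_\nu(x_0)=\int f_\nu(x_0+iy)\phi_1(y)\dd y$. The range $|y|>Y$ contributes $O(n^{-c^2/2})$, which is negligible as $c^2>\alpha$. For $|y|=\theta Y$ we have
\[
-\frac L2+\theta L-\frac{y^2}2=-\frac{\alpha L}2-\frac{\sigma^2L}2(\theta-1+\alpha)^2 .
\]
The function $\mathcal I$ is bounded and smooth on $(0,1)$, so $|\mathcal I(\theta)-\mathcal I(1-\alpha)|\lesssim|\theta-1+\alpha|$. The quadratic term absorbs this difference at a cost $O(Y^{2r}/L)=O(e_n)$. The factor $\theta^{-1/2}$ is integrable, and $bY^r\mathcal I(1-\alpha)=\kappa L^{r/2}$. Hence $\log\|g_\nu\|_\infty^2\le-\alpha L-\kappa L^{r/2}+O(e_n)$, and Lemma~\ref{lem:elem}(d) gives the upper bound.

\step{Lower bound.}
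Let $\Psi$ be holomorphic in the unit strip, with real part the Poisson integral of $|x|^r$ on the lower side and $|x|^r/2$ on the upper side. The data are locally H\"older, so $\Psi$ is continuous up to the boundary. Also $\operatorname{Re}\Psi\ge0$. Put
\[
\Xi(z)=\exp\{-bY^r\Psi(z/Y)-z^2/Y^2\},\qquad T=Y/\sigma^2,\qquad\dd\nu=e^{iTu}\Xi(u)\dd u .
\]
Then $A(\nu)\lesssim Y$, and the part of $\nu$ outside $[-P,P]$ is negligible. Shifting the contour gives, for $0<s\le\sigma$,
\begin{equation}\label{eq:shift}
(\nu\star\phi_s)(x)=e^{iTx-s^2T^2/2}\int\phi_s(x-u)\,\Xi(u+is^2T)\dd u .
\end{equation}
For $s=\sigma$ we have $s^2T=Y$ and $s^2T^2=L$. Moreover $\phi_\sigma(x-u)e^{-b|u|^r-u^2/Y^2}\lesssim W(x)$ for all $u\in\R$. Thus
\[
|f_\nu(x)|\lesssim\sqrt{W(x)/n}\int\sqrt{\phi_\sigma(x-u)}\,e^{-u^2/(2Y^2)}\dd u,
\]
which gives $B(\nu)\preceq1$.

For $s=c$, \eqref{eq:shift} gives $\|g_\nu\|_2^2=n^{-\alpha}\|\phi_c\star\Xi_\alpha\|_2^2$, where $\Xi_\alpha(u)=\Xi(u+i\alpha Y)$. By Plancherel's theorem and Jensen's inequality,
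\[
\|\phi_c\star\Xi_\alpha\|_2^2\ge\|\Xi_\alpha\|_2^2\exp\big\{-c^2\|\Xi_\alpha'\|_2^2/\|\Xi_\alpha\|_2^2\big\}.
\]
The interior gradient estimate for $\operatorname{Re}\Psi$ gives $|\Xi_\alpha'/\Xi_\alpha|(u)\lesssim Y^{r-1}(1+|u|/Y)^2$. Since $2bY^r\operatorname{Re}\Psi(i\alpha)=\kappa L^{r/2}$, integrating over $|u|\le1/Y$ shows that $\|\Xi_\alpha\|_2^2\succeq\exp(-\kappa L^{r/2})$.

Finally, $\operatorname{Re}\Psi(x+i\alpha)$ is even and nondecreasing in $|x|$. So $|\Xi_\alpha(u)|^2$ is $e^{-2u^2/Y^2}$ times a nonincreasing function of $|u|$. The mean of $(1+|u|/Y)^4$ under the weight $|\Xi_\alpha|^2$ is therefore at most its mean under $e^{-2u^2/Y^2}$, which is $O(1)$. Hence $\|\Xi_\alpha'\|_2^2/\|\Xi_\alpha\|_2^2\lesssim L^{r-1}$, and the lower bound follows.
\end{proof}

\begin{proof}[Proof of (iii)]
As a function of $\alpha\in[0,1]$, $\log(1/\lambda_*)$ vanishes at $0$ and equals $\log(1/\lambda)$ at $1$. It is increasing, and strictly concave because $2\alpha\omega<1/\lambda-\lambda$. Thus $\alpha<\alpha_*<1$ and $\lambda<\lambda_*<1$.

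\step{A basis that diagonalizes both constraints.}
Let $v=1/(2b)$ and $v_1=v+\sigma^2$. Then $W_0\lesssim e^{-x^2/(2v_1)}\lesssim W$. Define the Hermite functions by
\[
\sum_{j\ge0}\mathsf h_j(u)\frac{\zeta^j}{\sqrt{j!}}=\exp\Big(-\frac{u^2}4+\zeta u-\frac{\zeta^2}2\Big).
\]
They are orthogonal with a common $L_2$ norm, are uniformly bounded, and satisfy $\|\mathsf h_j\|_1\lesssim\sqrt{j+1}$. Put
\[
q=\frac{\sigma^2\lambda}\omega,\qquad d^2=\frac q{1+\lambda^2},\qquad\mathsf e_j(u)=e^{-u^2/(2v)}\mathsf h_j(u/d).
\]
Substituting $v=\sigma^2(1-\omega^2)/(2\omega^2)$, one checks that $1/q=1/v+1/(2d^2)$. Convolving the generating function with $\phi_s$ then gives
\begin{equation}\label{eq:gen}
\sum_j(\mathsf e_j\star\phi_s)(x)\frac{\zeta^j}{\sqrt{j!}}=\sqrt{\frac q{q+s^2}}\exp\Big\{-\frac{x^2}{2(q+s^2)}+\frac{q\zeta x}{d(q+s^2)}-\frac{\beta_s\zeta^2}2\Big\},\quad\beta_s=\frac{q-\lambda^2s^2}{q+s^2}.
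\end{equation}
Here $\beta_\sigma=\lambda$ and $\beta_c=\lambda_*$. With $d_1^2=\omega v_1$, one also checks that
\[
\frac1{q+\sigma^2}=\frac1{2v_1}+\frac1{2d_1^2},\qquad\frac q{d(q+\sigma^2)}=\frac{\sqrt\lambda}{d_1}.
\]
So, for a constant $C_1>0$ not depending on $j$,
\begin{equation}\label{eq:diag}
(\mathsf e_j\star\phi_\sigma)(x)=C_1\lambda^{j/2}e^{-x^2/(4v_1)}\mathsf h_j(x/d_1).
\end{equation}

We next use the following identity. If $\sum_{j,j'}c_{jj'}\zeta^j\zeta'^{j'}/\sqrt{j!j'!}=\exp\{a_1\zeta\zeta'+a_2(\zeta^2+\zeta'^2)/2\}$, then
\begin{equation}\label{eq:coef}
c_{jj}=\frac1\pi\int_0^\pi(a_1+a_2\cos\vartheta)^j\dd\vartheta .
\end{equation}
This follows by setting $\zeta=\varrho e^{i\vartheta/2}$ and $\zeta'=\varrho e^{-i\vartheta/2}$ and averaging over $\vartheta$. Multiply two copies of \eqref{eq:gen} with $s=c$ and integrate in $x$. The result is a constant multiple of such an exponential, with $a_1=(\lambda_*+\lambda^2)/2$ and $a_2=(\lambda^2-\lambda_*)/2$. Therefore
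\begin{equation}\label{eq:ej}
\lambda_*^j/\sqrt{j+1}\lesssim\|\mathsf e_j\star\phi_c\|_2^2\lesssim\lambda_*^j .
\end{equation}

\step{The two bounds.}
Let $k=\lceil L/\log(1/\lambda)\rceil$, so that $\lambda^k\asymp1/n$ and $\lambda_*^k\asymp n^{-\alpha_*}$. The measure $\mathsf e_k(u)\dd u$ has $A\lesssim\sqrt k$, has $B\lesssim1$ by \eqref{eq:diag}, and is negligible outside $[-P,P]$. So \eqref{eq:ej} gives $\Lambda_n^2\succeq n^{-\alpha_*}$.

Conversely, let $\nu$ be feasible. Expand the measure $e^{u^2/(2v)}\nu$, of total variation $O(1)$, in the functions $\mathsf h_j(u/d)$. Its coefficients satisfy $|\nu_j|\lesssim1$. Pairing with the Schwartz function $u\mapsto e^{-u^2/(2v)}\phi_s(x-u)$ gives $\nu\star\phi_s=\sum_j\nu_j\,\mathsf e_j\star\phi_s$. By \eqref{eq:diag} and Lemma~\ref{lem:elem}(b),
\[
\sum_j|\nu_j|^2\lambda^j\asymp\int|f_\nu|^2e^{x^2/(2v_1)}\dd x\preceq1/n .
\]
Thus $\|g_\nu\|_2\preceq\sum_{j\le k}n^{-1/2}(\lambda_*/\lambda)^{j/2}+\sum_{j>k}\lambda_*^{j/2}\lesssim n^{-\alpha_*/2}$.
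\end{proof}

\begin{proof}[Proof of (iv)]
The lower bound is Lemma~\ref{lem:low}(a). For the upper bound, fix $\varepsilon>0$ and let $\nu$ be feasible, with moments $m_j$. Since $\|\phi_c^{(j)}\|_2^2\lesssim j!\,c^{-2j}$, the Taylor expansion of $g_\nu$ gives
\[
\|g_\nu\|_2\lesssim\sum_{j\ge0}T_j,\qquad T_j=\frac{|m_j|}{c^j\sqrt{j!}} .
\]
First, $|m_j|\le\sup_u|u|^jw(u)\le(Cj^{1/r})^j$, so $T_j\le(Cj^{1/r-1/2})^j$ for $j\ge1$. With $k=(1+\varepsilon)\frac r{r-2}L/\log L$, this gives $\sum_{j>k}T_j\le n^{-1/2}$.

Second, $m_j=\sigma^j\int\mathrm{He}_j(x/\sigma)f_\nu(x)\dd x$, where $\mathrm{He}_j$ is the monic Hermite polynomial. As $w$ decays faster than every Gaussian, $W_0\le C_\varepsilon\phi_{\sigma\sqrt{1+\varepsilon}}$. By \eqref{eq:coef} with $a_1=1+\varepsilon$ and $a_2=\varepsilon$, we have $\E\,\mathrm{He}_j(\sqrt{1+\varepsilon}\,Z)^2\le j!(1+2\varepsilon)^j$. Cauchy--Schwarz and Lemma~\ref{lem:elem}(b) now give
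\[
T_j^2\preceq n^{-1}\{(1+2\varepsilon)/\alpha\}^j .
\]
Sum over $j\le k$ and let $\varepsilon\downarrow0$.
\end{proof}

\subsection{Proofs of Corollaries~\ref{cor:KS} and~\ref{cor:post}}\label{app:cor}
\begin{proof}[Proof of Corollary~\ref{cor:KS}]
Let $\rho_n=(\log L)/L$. We use the following facts from \cite[Theorem 2.1 and the proof of Theorem 3.2]{KS}. The estimator $\widehat g_n^+$ is a smooth NPMLE whose smoothing parameter $\hat c$ is at least $\sqrt{\rho_n}$. With probability $1-O(n^{-2})$, we have $\hat c^2\ge c^2-K\rho_n$ for a constant $K$, and the squared Hellinger error of the fitted marginal density is $O(L^{3/2+1/r}/n)$.

On this event, both the true and the fitted prior are Gaussian mixtures of scale $c_n=(c^2-K\rho_n)^{1/2}$. By Lemma~\ref{lem:loc}(a), the Hellinger bound implies the hypothesis of Theorem~\ref{thm:stab} at scale $c_n$, for some $p=p(r)$. The true mixing distribution at this scale is $H\star N(0,K\rho_n)$. For $u,y\ge0$ we have $(u-y)_+^r\ge u^r-C(1+u^{(r-1)_+})y-1$, and $(2r-2)_+\le r$. The Gaussian moment generating function then shows that this distribution obeys the envelope $1\wedge K'\exp\{-(b-C\rho_n)|u|^r\}$ for a fixed $K'$.

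The constants in Theorem~\ref{thm:stab} and in the upper bounds of Theorem~\ref{thm:rates}(ii,iii) are uniform for $(c,b)$ in compact subsets of $(0,\infty)^2$. Since $\alpha$, $\kappa$ and $\alpha_*$ are smooth in $(c,b)$, perturbations of order $\rho_n$ change the logarithm of the bound by $O(\rho_nL)=O(\log L)$. The exceptional event contributes $O(n^{-2}\rho_n^{-1/2})$. If $H$ has compact support, the argument applies with $r=2$ and every $b$, and $\alpha_*\to1$ as $b\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:post}]
Choose $m=L^{C}$, with $C$ depending on $r_0$, so that $\int_{|\theta|>m}g_H\le1/n$ for all $H\in\Hc$. Both $\widehat g_n$ and $g_H$ have mass one, so
\[
\TV(\widehat g_n,g_H)\le\sqrt{2m}\,\|\widehat g_n-g_H\|_2+1/n .
\]
By Theorem~\ref{thm:main}, its expectation is at most $\Lambda_nL^{O(1)}$. The two joint laws of $(X,\theta)$ are at total variation distance $\TV(\widehat g_n,g_H)$, which therefore bounds the coverage error. The triangle inequality also gives $\wTV(\widehat\pi_n,\pi_H)\le2\TV(\widehat g_n,g_H)$, as in \cite{KS}.

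For the lower bound we use the distributions $H_\pm$ from Appendix~\ref{app:main} and the argument of \cite[Theorem 3.5]{KS}. For any $\widetilde\pi$,
\begin{align*}
\wTV(\widetilde\pi,\pi_{H_+})+\wTV(\widetilde\pi,\pi_{H_-})&\ge\int\min\{f_{H_+},f_{H_-}\}(x)\,\TV\{\pi_{H_+}(\cdot\mid x),\pi_{H_-}(\cdot\mid x)\}\dd x\\
&\ge\TV(g_{H_+},g_{H_-})-\TV(f_{H_+},f_{H_-}).
\end{align*}
By Lemma~\ref{lem:elem}(d), $\TV(g_{H_+},g_{H_-})\succeq\Lambda_n$. The subtracted term is at most $n^{-1/2}$, which is negligible by Lemma~\ref{lem:low}(a). The two laws of the sample are within total variation distance $1/2$, so the minimax risk is at least a quarter of this difference.
\end{proof}

\end{document}
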